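\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Symmetry and Uniqueness for $Q$-curvature Equations\\ with Power-like Weights in $\R^4$}
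\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider normal solutions of
\begin{equation*}
 \Delta^2u=(1\mp|x|^p)e^{4u}\quad\hbox{in }\R^4,\qquad p>0.
\end{equation*}
For the weight $1-|x|^p$, we prove that every normal solution is radial and is determined by its total curvature. This holds in the whole range $0<p<4$ where solutions exist, and it solves a problem of Hyder and Martinazzi. For the weight $1+|x|^p$, we prove that a radial normal solution is determined by its total curvature, and we construct nonradial normal solutions for every $p>4$.
\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq:main}
 \Delta^2u=Ke^{4u}\quad\hbox{in }\R^4,\qquad Ke^{4u}\in L^1(\R^4),\qquad \Lambda:=\int_{\R^4}Ke^{4u}\dd x,
\end{equation}
for the weights $K=1-|x|^p$ and $K=1+|x|^p$, where $p>0$. We say that $u$ is \emph{normal} if
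\begin{equation}\label{eq:normal}
 u(x)=\frac1{8\pi^2}\int_{\R^4}\log\frac{|y|}{|x-y|}\,K(y)e^{4u(y)}\dd y+\mathrm{const}.
\end{equation}
Two values of $\Lambda$ will be important:
\begin{equation*}
 \Ls:=16\pi^2,\qquad \Lambda_{*,p}:=2\pi^2(4+p).
\end{equation*}

Equation \eqref{eq:main} says that the metric $e^{2u}|\mathrm dx|^2$ has $Q$-curvature $K$ and total curvature $\Lambda$. Normal solutions are the blow-up profiles of prescribed curvature problems on closed manifolds. For $K=1$, Lin \cite{Lin} proved that they give round metrics, so that $\Lambda=\Ls$. When the prescribed curvature changes sign, profiles with a polynomial weight such as $1-|x|^2$ may also appear. These are often called slow bubbles. We refer to Borer--Galimberti--Struwe \cite{BGS} for surfaces, and to Galimberti \cite{Gal} and Ng\^o--Zhang \cite{NZ} for four-manifolds.

In the plane, Struwe \cite{Str1} ruled out the quadratic slow bubble. For the planar weight $1+|x|^p$, the radial solutions were described by Poliakovsky--Tarantello \cite{PT}. In dimension four, Struwe \cite{Str2} ruled out the quartic slow bubble and asked about the quadratic one. Hyder and Martinazzi answered his question as follows.

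\begin{othertheorem}[{\cite[Theorems 1.1--1.3 and 1.5, Proposition 2.1, Lemmas 2.3 and 2.7]{HM}}]\label{thm:HM}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $K=1-|x|^p$. A normal solution exists if and only if $0<p<4$ and $\Lambda_{*,p}\le\Lambda<\Ls$, and in this case there is a radial one. For every normal solution, $|x|^{4+p}e^{4u}$ is bounded and
\begin{equation}\label{eq:poho}
 \frac p4\int_{\R^4}|x|^pe^{4u}\dd x=\frac{\Lambda(\Ls-\Lambda)}{\Ls}.
\end{equation}
\item Let $K=1+|x|^p$. A radial normal solution exists whenever
\begin{equation}\label{eq:range}
 \max\{1,p/4\}\,\Ls<\Lambda<2\Lambda_{*,p}.
\end{equation}
If $p\le4$, every normal solution satisfies \eqref{eq:range}.
\end{enumerate}
\end{othertheorem}

Hyder and Martinazzi posed the problem of deciding whether all normal solutions with $K=1-|x|^p$ are radial, and whether they are unique for each $\Lambda$. For $K=1+|x|^p$, they asked about uniqueness, and whether \eqref{eq:range} is necessary when $p>4$. Li--Wei \cite{LW} proved that \eqref{eq:range} is necessary for radial solutions. Singular weights were studied in \cite{GH,JSTW}, and nonnormal solutions in \cite{Ber}. For the pure power $K=|x|^p$, uniqueness of the radial normal solution up to dilation is known in every dimension by the work of Li--Li--Wei--Yang \cite{LLWY}.

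Our first two theorems solve the problem for $K=1-|x|^p$ completely.

\begin{theorem}\label{thm:sym}
Let $0<p<4$ and $K=1-|x|^p$. Every normal solution of \eqref{eq:main} is radially symmetric about the origin.
\end{theorem}

The weight is radially decreasing, and for a second order equation this suggests the method of moving planes. The method breaks down here. The linearized operator contains a zero order term of the wrong sign in $\{K<0\}$, and there is no maximum principle for $\Delta^2$ that absorbs it.

We therefore treat the two signs of the curvature separately. The positive part solves a mean field equation in the unit ball, in an external field generated by the negative part. We test this equation with the infinitesimal generator of the continuous Steiner symmetrization of Brock \cite{Brock}. The use of this symmetrization for critical points of interaction energies is due to Carrillo--Hittmeir--Volzone--Yao \cite{CHVY}. In our problem the external field is not known to be radial. We show that its odd part contributes with a favorable sign, so that only its Hessian has to be estimated. For $p\le2$, the concavity of $\log K$ dominates this Hessian. For $p>2$ that concavity degenerates at the origin, and we need in addition a lower bound on the spread of the positive part.

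\begin{theorem}\label{thm:uniq}
Let $0<p<4$, $K=1-|x|^p$ and $\Lambda_{*,p}\le\Lambda<\Ls$. Then \eqref{eq:main} has exactly one normal solution with total curvature $\Lambda$. If $\Lambda=\Lambda_{*,p}$, this solution satisfies
\begin{equation}\label{eq:loglog}
 \lim_{|x|\to\infty}|x|^{4+p}(\log|x|)^2e^{4u(x)}=2.
\end{equation}
\end{theorem}

The proof keeps the negative part fixed and shows that the resulting variational problem in the ball has only one radial critical point. The limit \eqref{eq:loglog} is used at the endpoint. It also shows that the upper bound for $u$ in \cite[Theorem 1.3]{HM} is an equality, as asked there.

We next turn to the positive weight.

\begin{theorem}\label{thm:plus}
Let $p>0$ and $K=1+|x|^p$. Two radial normal solutions with the same total curvature coincide. In particular, there is exactly one for each $\Lambda$ in \eqref{eq:range}.
\end{theorem}

Here we use a two-species version of the argument in \cite{LLWY}, which rests on the displacement convexity of McCann \cite{McCann} in the variable $\log|x|$. In contrast with Theorem \ref{thm:sym}, the radial assumption cannot be removed for $p>4$.

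\begin{theorem}\label{thm:nonrad}
Let $N\ge2$ be an integer, let $4(N-1)<p<8N-4$ and let $K=1+|x|^p$. There are normal solutions $u_\varepsilon$ of \eqref{eq:main}, for small $\varepsilon>0$, such that as $\varepsilon\to0$,
\begin{equation*}
 Ke^{4u_\varepsilon}\dd x\rightharpoonup\Ls\sum_{j=1}^N\delta_{P_j},\qquad \int_{\R^4}Ke^{4u_\varepsilon}\dd x\to N\Ls.
\end{equation*}
The points $P_j$ are the vertices of a regular $N$-gon centered at $0$, and $|P_j|^p=\frac{4(N-1)}{p-4(N-1)}$.
\end{theorem}

\begin{remark}
Every $p>4$ is covered by some $N$. If $p>8$ and $p\ne12$, we can choose $N$ with $4N<p<8N-4$, and then $N\Ls<\frac p4\Ls$. Hence \eqref{eq:range} is not necessary for these $p$. For the positive weight, we do not decide this question when $4<p\le8$ or $p=12$, nor the question of symmetry when $p\le4$.
\end{remark}

Section \ref{sec:prelim} contains a priori estimates which hold without symmetry. We prove Theorem \ref{thm:sym} in Section \ref{sec:sym}, and Theorems \ref{thm:uniq} and \ref{thm:plus} in Section \ref{sec:radial}. Section \ref{sec:nonrad} gives the construction of Theorem \ref{thm:nonrad}. All decimal constants below come from explicit functions of one variable.

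\section{Preliminaries}\label{sec:prelim}
We begin with the spherical means of the logarithmic kernel. We then estimate the negative and positive parts of the curvature. Normal solutions are of class $C^1$ by standard regularity theory. A bar denotes the mean over a sphere centered at $0$.

\subsection{The logarithmic kernel}
Set $k(t)=\max\{t,0\}+\frac14e^{-2|t|}$. Then
\begin{equation*}
 0<k'<1,\qquad k'(t)+k'(-t)=1,\qquad k''(t)=e^{-2|t|}.
\end{equation*}
The mean of $\log|x-y|$ over $\{|x|=r\}$ is
\begin{equation}\label{eq:mean}
 \log|y|+k\big(\log(r/|y|)\big)=\log r+k\big(\log(|y|/r)\big).
\end{equation}
The maximum of $k(\log X)/X$ is $0.382\ldots$, and $\log X\le\frac14(X^2-X^{-2})$ for $X\ge1$. Hence
\begin{equation}\label{eq:kbound}
 k(\log X)\le\min\{\tfrac25X,\tfrac14X^2\},\qquad X>0.
\end{equation}
For $|z|<1$, the mean of $|\xi-z|^{-10}$ over $\xi\in\Sph^3$ is
\begin{equation}\label{eq:ten}
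 {}_2F_1(5,4;2;|z|^2)=\frac{1+3|z|^2+|z|^4}{(1-|z|^2)^7}\le(1-|z|^2)^{-10}.
\end{equation}
We write $m=\Lambda/(2\pi^2)$ throughout. If $u$ is radial, then \eqref{eq:normal} and \eqref{eq:mean} give
\begin{equation}\label{eq:radial}
 V=4t-k*\sigma+\mathrm{const},\qquad V(t):=4u(e^t)+4t,\qquad \sigma(t):=K(e^t)e^{V(t)},\qquad \int_\R\sigma\dd t=m.
\end{equation}

\subsection{The negative part of the curvature}
From here to the end of Subsection \ref{sec:proofuniq}, we let $0<p<4$ and $K=1-|x|^p$, and $u$ is a normal solution. Thus $4+p\le m<8$. Put $f=Ke^{4u}$ and
\begin{equation*}
 \mathrm d\mu=\frac{f_+}{2\pi^2}\dd x,\qquad \mathrm d\nu=\frac{f_-}{2\pi^2}\dd x,\qquad M=\mu(\R^4),\qquad M_-=\nu(\R^4).
\end{equation*}
We use the same letters for these measures and their densities. The measure $\mu$ lives in the unit ball $B_1$, and $\nu$ lives outside it. For some $\Theta>0$,
\begin{equation}\label{eq:split}
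 e^{4u}=\Theta e^{v+h},\qquad v(x)=-\int\log|x-z|\dd\mu(z),\qquad h(x)=\int\log\frac{|x-y|}{|y|}\dd\nu(y).
\end{equation}
By \eqref{eq:poho},
\begin{equation}\label{eq:Pi}
 \frac p{2\pi^2}\int_{\R^4}|x|^pe^{4u}\dd x=\frac{m(8-m)}2\le\frac{16-p^2}2.
\end{equation}
Since $M=m+M_-$ and $M_-\le m(8-m)/(2p)$, it follows that
\begin{equation}\label{eq:M}
 4+p+M_-\le M\le\frac{(4+p)^2}{2p}.
\end{equation}
For $0\le r<1$, define
\begin{equation*}
 \omega(r)=\int\frac{\mathrm d\nu(y)}{(|y|-r)^2},\qquad \alpha=\omega(0)\le M_-,\qquad w_p(r)=\frac{pr^{p-2}}{1-r^p}\quad(r>0).
\end{equation*}
The function $w_p$ satisfies $-\nabla\log K=w_p(|x|)\,x$, and it is decreasing in $p$. The function $\omega$ is increasing in $r$ and controls the Hessian of $h$. Indeed, for a unit vector $e$ we have $|\partial_e^2\log|z||\le|z|^{-2}$ and $|\nabla\partial_e^2\log|z||\le2|z|^{-3}$. So, in $B_1$,
\begin{equation}\label{eq:hess}
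 \partial_e^2h(x)\le\omega(|x|),\qquad \partial_e^2h(x)\le\partial_e^2h(0)+\omega(|x|)-\alpha,\qquad \Delta h(0)=2\alpha.
\end{equation}

The next lemma uses inversion in the sphere where $K$ changes sign, a device which goes back to Chen--Li \cite{CL}.

\begin{lemma}\label{lem:kelvin}
Let $b_p(s)=\dfrac{1-s^{-p}}{p(1+s^{-4-p})}$. For every function $\Phi\ge0$ on $(1,\infty)$,
\begin{equation*}
 \int\Phi(|y|)\dd\nu(y)\le\frac{16-p^2}2\,\sup_{s>1}b_p(s)\Phi(s).
\end{equation*}
\end{lemma}

\begin{proof}
Let $s=|x|>1$ and $x^*=x/s^2$. Since $s^2|x^*-y|^2-|x-y|^2=(s^2-1)(|y|^2-1)$, we have
\begin{equation*}
 4u(x)-4u(x^*)+m\log s=\frac1{2\pi^2}\int\log\frac{s|x^*-y|}{|x-y|}f(y)\dd y\le0.
\end{equation*}
A change of variables and $m\ge4+p$ give $\int_{B_1}|x|^pe^{4u}\ge\int_{B_1^c}|x|^{-4}e^{4u}$. Therefore
\begin{equation*}
 \int\frac{\mathrm d\nu(y)}{b_p(|y|)}=\frac p{2\pi^2}\int_{B_1^c}(|y|^p+|y|^{-4})e^{4u}\dd y\le\frac{16-p^2}2
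\end{equation*}
by \eqref{eq:Pi}. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:omega}
The following estimates hold for $0<r<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha\le(4-p)/\sqrt8$.
\item If $p\le2$, then $\omega(r)<w_p(r)$.
\item If $p\ge2$, then $\omega(r)-\alpha\le\dfrac{16-p^2}{12}\,\dfrac r{1-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:kelvin} three times, writing $s=e^t$.

(i) With $T=(4+p)t/2$, the inequality $p/(4+p)\le1/2$ gives
\begin{equation*}
 s^{-2}b_p(s)=\frac{\sinh(pt/2)}{p\cosh T}\le\frac2{4+p}\,\frac{\sinh(T/2)}{\cosh T}\le\frac2{(4+p)\sqrt8}.
\end{equation*}

(ii) Put $\eta=(sr-1)/(s-r)$ and $E=(s^2-1)(1-r^2)/(s-r)^2=1-\eta^2$. We claim that $Esr\le\cosh^2t$. This is clear if $sr\le1$. Otherwise $sr-1=\eta(s-r)\le2\eta\sinh t$, and so $Esr\le1-\eta^2+2\eta\sinh t\le\cosh^2t$. Using $\frac2p\sinh\frac{pa}2\le\sinh a$ for $a=t$ and for $a=-\log r$, we obtain
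\begin{equation*}
 \frac{1-s^{-p}}{p(s-r)^2w_p(r)}\le\frac{E\,(sr)^{1-p/2}}{4s^2}\le\frac{(\cosh t)^{2-p}}{4s^2}.
\end{equation*}
With $y=\tanh t$,
\begin{equation*}
 s^{p/2}(\cosh t)^{2-p}\le(1+y)^{p/2}\cosh^2t\le\Big(1+\frac{p^2}{16}\Big)(1+y^2)\cosh^2t=\Big(1+\frac{p^2}{16}\Big)\cosh2t.
\end{equation*}
Also $2s^{-2-p/2}\cosh2t\le1+s^{-4-p}$. Hence $b_p(s)(s-r)^{-2}\le\frac18(1+\frac{p^2}{16})w_p(r)$, and $\omega\le(1-\frac{p^4}{256})w_p$.

(iii) With $D=s-r$, we have
\begin{equation*}
 \frac{1-r}r\Big(\frac1{(s-r)^2}-\frac1{s^2}\Big)=\frac1{s^2}\Big(1+\frac1D-\frac{s(s-1)}{D^2}\Big)\le\frac{(2s-1)^2}{4s^3(s-1)}.
\end{equation*}
The function $b_p(s)=\frac{\tanh(pt/2)}p\cdot\frac{1+s^{-p}}{1+s^{-4-p}}$ is decreasing in $p$. It therefore suffices to check that
\begin{equation*}
 b_2(s)\frac{(2s-1)^2}{4s^3(s-1)}=\frac{s(s+1)(2s-1)^2}{8(s^6+1)}\le\frac16.
\end{equation*}
This is equivalent to $s^2(2s^2-3)^2\ge3s-4$. It is clear for $s\le\frac43$, and for $s\ge\frac43$ it follows from $s(2s^2-3)\ge\frac{20}{27}+\frac{23}3(s-\frac43)$.
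\end{proof}

\subsection{The positive part of the curvature}
The two lemmas in this subsection are needed only for $p>2$. In this range $M\le9$ by \eqref{eq:M}. Set
\begin{equation*}
 I_a=\int|x|^a\dd\mu(x),\qquad a>0.
\end{equation*}

\begin{lemma}\label{lem:virial}
For $0<a\le1$, we have $(2p-4a+M_-)I_{2a}\le I_a^2$.
\end{lemma}

\begin{proof}
Let $X=|x|^{2a}x$. For $r=|x|$ and $\tilde r=|z|$,
\begin{equation*}
 \frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}=\frac{r^{2a}+\tilde r^{2a}}2+\frac{(r^{2a}-\tilde r^{2a})(r^2-\tilde r^2)}{2|x-z|^2}\ge r^{2a}+\tilde r^{2a}-(r\tilde r)^a.
\end{equation*}
Here we used $|x-z|\le r+\tilde r$ and $\frac{|r-\tilde r|}{r+\tilde r}\ge\frac{|r^a-\tilde r^a|}{r^a+\tilde r^a}$. By symmetrization, $\int X\cdot\nabla v\dd\mu\le\frac12I_a^2-MI_{2a}$. In $B_1$ we have $x\cdot\nabla K\le0$. We also have $x\cdot\nabla h\le M_-/2$ there, because $x\cdot(x-y)\le\frac12|x-y|^2$ when $|x|\le|y|$. Therefore
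\begin{equation*}
 0=\int\operatorname{div}(\mu X)\dd x\le(4+2a+\tfrac12M_--M)I_{2a}+\tfrac12I_a^2,
\end{equation*}
and we conclude by \eqref{eq:M}.
\end{proof}

The next lemma compares the density outside the ball with the density inside.

\begin{lemma}\label{lem:harnack}
Let $2<p<4$ and $\Theta_*=2^{M_-}\Theta$. Then
\begin{equation}\label{eq:upper}
 \alpha\le\Theta_*F,\qquad F:=\frac12\int_0^1(1-x^{p/2})(1-x)^{-I_2}\dd x.
\end{equation}
For $0<r<1$ and $X=1/r$,
\begin{equation}\label{eq:lower}
 r^{4+p}\,\overline{e^{4u}}(r)\ge\Theta_*(X/2)^{M_-}\exp\big(-\min\{\tfrac25I_1X,\tfrac14I_2X^2\}\big).
\end{equation}
Moreover, $F\le\frac p{4(2-I_2)}$ if $I_2<2$, and $F\le\big(3-\frac74I_2\big)^{-1}$ if $I_2\le1$.
\end{lemma}

\begin{proof}
Let $s>1$. On $\{|x|=s\}$ we have $h\le M_-\log(2s)$. Since $M\le10$, H\"older's inequality and \eqref{eq:ten} give
\begin{equation*}
 s^M\,\overline{e^v}(s)\le\exp\Big(-\int\log\Big(1-\frac{|z|^2}{s^2}\Big)\dd\mu(z)\Big)\le(1-s^{-2})^{-I_2}.
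\end{equation*}
The last step uses convexity in $|z|^2$. Thus $s^{4+p}\,\overline{e^{4u}}(s)\le\Theta_*(1-s^{-2})^{-I_2}$. Inserting this in $\alpha=\int_1^\infty s(s^p-1)\overline{e^{4u}}(s)\dd s$ and putting $x=s^{-2}$ gives \eqref{eq:upper}.

By \eqref{eq:mean} and \eqref{eq:kbound}, we have $\bar h\ge0$ and $\bar v(r)\ge-M\log r-\min\{\frac25I_1X,\frac14I_2X^2\}$. Jensen's inequality and \eqref{eq:M} then give \eqref{eq:lower}.

The first bound for $F$ follows from $1-x^{p/2}\le\frac p2(1-x)$. The second follows from $1-x^{p/2}\le1-x^2$, which gives $F\le\frac{4-I_2}{2(2-I_2)(3-I_2)}$.
\end{proof}

\section{Radial symmetry}\label{sec:sym}
This section contains the proof of Theorem \ref{thm:sym}. We first derive an inequality for the chords of the superlevel sets of $\mu$. It settles the case $p\le2$ at once. For $p>2$, it leads to an upper bound for $I_{p-2}$ which turns out to be impossible.

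\subsection{An inequality for chords}
Write $x=(x_1,x')$, $x^\sharp=(-x_1,x')$ and $\phi^\sharp(x)=\phi(x^\sharp)$. We start with the sign of the odd part of the external field.

\begin{lemma}\label{lem:odd}
We have $\int(h-h^\sharp)\dd\mu\le0$. If $\mu=\mu^\sharp$, then $u=u^\sharp$.
\end{lemma}

\begin{proof}
Let $H=\{x_1>0\}$ and $\delta\phi=\phi-\phi^\sharp$. On $H\times H$, consider the kernel
\begin{equation*}
 G(x,y)=\frac12\log\Big(1+\frac{4x_1y_1}{|x-y|^2}\Big)=\int_0^\infty\big(e^{-\tau|x-y|^2}-e^{-\tau|x^\sharp-y|^2}\big)\frac{\mathrm d\tau}{2\tau}.
\end{equation*}
The second expression shows that $G$ is positive semidefinite. Since $|f|\le C|y|^{-4}$, scaling shows that $\int_HG(x,y)|\delta f(y)|\dd y$ is bounded. So all integrals below converge absolutely. By \eqref{eq:split}, $\delta v=G\delta\mu$ and $\delta h=-G\delta\nu$ in $H$. Hence $G\delta\mu=4\delta u+G\delta\nu$, and
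\begin{equation*}
 \int\delta h\dd\mu=\int_H\delta h\,\delta\mu\dd x=-\int_H\delta\nu\,G\delta\mu\dd x=-\int_H\delta\nu\,(4\delta u+G\delta\nu)\dd x.
\end{equation*}
Outside $B_1$, the function $\delta\nu$ has the same sign as $\delta u$. This proves the inequality. If $\delta\mu=0$, then $\delta u=0$ in $B_1$. The left-hand side above then vanishes, so $\delta u=0$ outside $B_1$ as well.
\end{proof}

Let $\Sigma=\{(x,\lambda):0<\lambda<\mu(x)\}$, with Lebesgue measure. Its total mass is $M$. The \emph{chord} of $(x,\lambda)\in\Sigma$ is the component of $\{\mu>\lambda\}\cap(x+\R e_1)$ which contains $x$. It has the form $(c-l,c+l)\times\{x'\}$ and its closure lies in $B_1$. The endpoints are semicontinuous functions on $\Sigma$, so $c$ and $l$ are Borel. Define $R>0$ by
\begin{equation*}
 R^2=c^2+l^2+|x'|^2.
\end{equation*}
The squared norms of the two endpoints are $R^2\pm2cl$. In particular, $R<1$.

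We write $\av\phi$ for the mean of $\phi$ over the chord. For a function $q$ of the radius, we write $[q]$ for the mean of $q(\sqrt\xi)$ over $\xi$ between $R^2-2cl$ and $R^2+2cl$. The substitution $\xi=|x|^2$ gives
\begin{equation}\label{eq:chordmean}
 c\av{x_1q(|x|)}=c^2[q].
\end{equation}
By Fubini's theorem, $\int_\Sigma\av\phi=\int\phi\dd\mu$ and $\int_\Sigma c\av\phi=\int_\Sigma c\phi$. In double integrals over $\Sigma$, a tilde refers to the second point.

\begin{proposition}\label{prop:chord}
Let $a\in\R$. Suppose that $\partial_1^2h(x)\le\omega(|x|)-a$ in $B_1$, and that $q:=w_p-\omega+a$ is bounded below. Then
\begin{equation}\label{eq:chord}
 \frac12\iint_{\Sigma\times\Sigma}\frac{(c-\tilde c)^2}{(R+\tilde R)^2}+\int_\Sigma c^2[q]\le0.
\end{equation}
Moreover, if $c=0$ almost everywhere, then $u=u^\sharp$.
\end{proposition}

\begin{proof}
In $B_1$ we have $\log\mu=v-U+\mathrm{const}$, where $U=-\log K-h$. The density $\mu$ takes the same value at the two ends of a chord. Hence
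\begin{equation}\label{eq:ends}
 \av{\partial_1v}=\av{\partial_1U}.
\end{equation}
We multiply \eqref{eq:ends} by $c$, integrate over $\Sigma$, and estimate the two sides.

\medskip
\noindent\textbf{Step 1: The interaction term.}
By symmetrization,
\begin{equation*}
 \int_\Sigma c\av{\partial_1v}=-\frac12\iint(c-\tilde c)\frac{x_1-\tilde x_1}{|x-\tilde x|^2}.
\end{equation*}
Fix two chords with $d=c-\tilde c>0$ and $\varrho=|x'-\tilde x'|>0$. Let $x$ and $\tilde x$ be uniformly distributed on them. Then $\zeta=x_1-\tilde x_1$ has density $n(\zeta-d)$, where $n$ is even and nonincreasing on $(0,\infty)$. Its first and third moments are $d$ and $d(d^2+l^2+\tilde l^2)$. Therefore
\begin{equation*}
 \mathrm d\pi=d^{-1}\zeta\,\big(n(\zeta-d)-n(\zeta+d)\big)\dd\zeta
\end{equation*}
is a probability measure on $(0,\infty)$ with second moment $d^2+l^2+\tilde l^2$. By Jensen's inequality, the mean of $\zeta/(\zeta^2+\varrho^2)$ over the two chords is
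\begin{equation*}
 d\int\frac{\mathrm d\pi}{\zeta^2+\varrho^2}\ge\frac d{d^2+l^2+\tilde l^2+\varrho^2}\ge\frac d{(R+\tilde R)^2}.
\end{equation*}
The last step is the triangle inequality for the vectors $(c,x',l,0)$ and $(\tilde c,\tilde x',0,\tilde l)$. Consequently,
\begin{equation}\label{eq:step1}
 \int_\Sigma c\av{\partial_1v}\le-\frac12\iint\frac{(c-\tilde c)^2}{(R+\tilde R)^2}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The external field.}
Let $\Omega$ be a radial function with $\nabla\Omega=(\omega(|x|)-a)x$. Since $\omega$ is increasing, $\partial_1^2\Omega\ge\omega-a$. Thus $\Psi=\Omega-h$ is convex in $x_1$ in $B_1$. Translation by $-2ce_1$ takes a chord to its mirror image, which also lies in $B_1$. Averaging $\Psi(x-2ce_1)\ge\Psi(x)-2c\,\partial_1\Psi(x)$ over the chord, we get
\begin{equation*}
 2c\av{\partial_1\Psi}\ge\av{\Psi-\Psi^\sharp}=-\av{h-h^\sharp}.
\end{equation*}
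Since $\nabla(U-\Psi)=q(|x|)x$, identity \eqref{eq:chordmean} and Lemma \ref{lem:odd} yield
\begin{equation*}
 \int_\Sigma c\av{\partial_1U}\ge\int_\Sigma c^2[q]-\frac12\int(h-h^\sharp)\dd\mu\ge\int_\Sigma c^2[q].
\end{equation*}
Together with \eqref{eq:ends} and \eqref{eq:step1}, this proves \eqref{eq:chord}.

Finally, if $c=0$ almost everywhere, then $\Sigma$ is invariant under the reflection up to a null set. So $\mu=\mu^\sharp$, and Lemma \ref{lem:odd} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym} for $p\le2$]
By \eqref{eq:hess}, we may take $a=0$. Then $q>0$ by Lemma \ref{lem:omega}(ii), and \eqref{eq:chord} forces $c=0$. So $u=u^\sharp$. The direction $e_1$ was arbitrary, and hence $u$ is radial.
\end{proof}

\subsection{A necessary condition for nonradial solutions}
Now let $2<p<4$. Write $\gamma=p-2$, and put $\tau=p-3$ when $p>3$. Define
\begin{equation*}
 (A,\theta,L)=\begin{cases}
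 \big(\tfrac32+\tfrac\gamma3,\ \ 0.5,\ \ 3.7-0.8\gamma\big),&2<p\le3,\\[2pt]
 \big(2.12+0.54\tau,\ \ 0.5+0.39\tau,\ \ 2.7+1.6\tau\big),&3<p<4.
 \end{cases}
\end{equation*}

\begin{lemma}\label{lem:budget}
For $0<r<1$, we have $w_p(r)-\omega(r)+\frac\alpha2\ge Ar^\gamma-\theta\alpha$.
\end{lemma}

\begin{proof}
We use the elementary inequalities
\begin{equation*}
 \frac p{1-r^p}\ge\frac1{1-r}+\frac{p-1}{1+r},\qquad \frac a{1-r}+\frac b{1+r}\ge\frac12(\sqrt a+\sqrt b)^2\quad(a,b\ge0).
\end{equation*}
For $r=e^{-2t}$, the first is equivalent to $\frac{\sinh pt}p\ge\frac{\sinh\gamma t}\gamma$.

Let $p\le3$. Lemma \ref{lem:omega}(iii) gives $\omega-\alpha\le(1-\frac\gamma3)\frac r{1-r}$. Since $r^{1-\gamma}\le1-(1-\gamma)(1-r)$, we obtain
\begin{align*}
 r^{-\gamma}(w_p-\omega+\alpha)&\ge\frac{\gamma/3}{1-r}+\frac{1+\gamma}{1+r}+\Big(1-\frac\gamma3\Big)(1-\gamma)\\
 &\ge\frac32+\frac\gamma3+\sqrt{\frac{\gamma(1+\gamma)}3}-\gamma\Big(1-\frac\gamma3\Big)\ge A.
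\end{align*}
The last step follows from $\gamma(3-\gamma)^2\le\min\{4,9\gamma\}\le3(1+\gamma)$.

Let $p>3$ and $C=(7+\tau)/12$. Lemma \ref{lem:omega}(iii) and the inequality $|y|-r\ge|y|(1-r)$ give two bounds:
\begin{equation*}
 \omega-\alpha\le C(1-\tau)\frac r{1-r},\qquad \omega-\alpha\le\alpha\sum_{n\ge1}(n+1)r^n.
\end{equation*}
We multiply $\omega-\alpha$ by $(er)^\tau+\tau\log^+\frac1{er}\ge1$, and apply the first bound to the first term and the second bound to the second. Since $(1-\tau)e^\tau\le1$ and $r^n\log^+\frac1{er}\le e^{-n-1}/n$,
\begin{equation*}
 \omega-\alpha\le\frac{Cr^\gamma}{1-r}+\tau\alpha\sum_{n\ge1}\frac{n+1}ne^{-n-1}\le\frac{Cr^\gamma}{1-r}+0.39\,\tau\alpha.
\end{equation*}
It remains to note that
\begin{equation*}
 \frac p{1-r^p}-\frac C{1-r}\ge\frac12\Big(\sqrt{\tfrac{5-\tau}{12}}+\sqrt{2+\tau}\Big)^2\ge A.
\end{equation*}
Indeed, the middle expression is concave in $\tau$, and it equals $2.121\ldots$ at $\tau=0$ and $\frac83$ at $\tau=1$.
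\end{proof}

\begin{proposition}\label{prop:necessary}
If $u$ is not radial, then $I_\gamma\le L\alpha$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Choice of a direction.}
Fix $\varepsilon>0$. Since $\Delta h(0)=2\alpha$, the unit vectors $e$ with $\partial_e^2h(0)<\frac\alpha2+\varepsilon$ form a nonempty open set. A function which is invariant under an open set of hyperplane reflections is locally constant on every sphere centered at $0$, hence radial. After a rotation, we may therefore assume that $\partial_1^2h(0)<\frac\alpha2+\varepsilon$ and $u\ne u^\sharp$. By \eqref{eq:hess} and Lemma \ref{lem:budget}, Proposition \ref{prop:chord} applies with $a=\frac\alpha2-\varepsilon$, and $\int_\Sigma c^2>0$.

The function $\xi^{\gamma/2}$ is concave. Its mean over a subinterval of $[0,2R^2]$ centered at $R^2$ is thus at least its mean over $[0,2R^2]$. This gives
\begin{equation*}
 [r^\gamma]\ge\frac{2^{\gamma/2}}{1+\gamma/2}R^\gamma\ge\frac{e\log2}2R^\gamma\ge0.94R^\gamma.
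\end{equation*}
Put $A'=0.94A$ and $Q=A'R^\gamma$. Then \eqref{eq:chord} implies
\begin{equation}\label{eq:form}
 \frac12\iint\frac{(c-\tilde c)^2}{(R+\tilde R)^2}+\int_\Sigma Qc^2\le(\theta\alpha+\varepsilon)\int_\Sigma c^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: A lower bound for the quadratic form.}
Let $S=1$ if $\gamma\le1$, and $S=1.3$ otherwise. For $0\le t\le1$, the quantity $(1-t^\gamma)^2(1+t)^2/(1+t^\gamma)$ is nondecreasing in $\gamma$. Its maximum in $t$ is $1$ for $\gamma=1$ and $1.292\ldots$ for $\gamma=2$. Since $R,\tilde R<1$, it follows that
\begin{equation*}
 (Q-\tilde Q)^2(R+\tilde R)^2\le SA'(Q+\tilde Q).
\end{equation*}
Set $\vartheta=M/(M+SA')$ and $\kappa=M/(R+\tilde R)^2$. We claim that
\begin{equation}\label{eq:pair}
 \kappa(c-\tilde c)^2+(Q-\vartheta\tilde Q)c^2+(\tilde Q-\vartheta Q)\tilde c^2\ge0.
\end{equation}
This quadratic form in $(c,\tilde c)$ has positive trace. Its determinant is
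\begin{equation*}
 \kappa(1-\vartheta)(Q+\tilde Q)+(Q-\vartheta\tilde Q)(\tilde Q-\vartheta Q)\ge\vartheta\Big(\frac{SA'(Q+\tilde Q)}{(R+\tilde R)^2}-(Q-\tilde Q)^2\Big)\ge0,
\end{equation*}
which proves the claim. Integrating \eqref{eq:pair} over $\Sigma\times\Sigma$, we see that the left-hand side of \eqref{eq:form} is at least $\frac\vartheta M\int_\Sigma Q\int_\Sigma c^2$. Also $R^2\ge\av{|x|^2}$, so $R^\gamma\ge\av{|x|^\gamma}$ and $\int_\Sigma Q\ge A'I_\gamma$. Letting $\varepsilon\to0$, we obtain
\begin{equation*}
 I_\gamma\le\theta\Big(\frac M{0.94A}+S\Big)\alpha.
\end{equation*}

\medskip
\noindent\textbf{Step 3: The constant.}
If $p\le3$, then $M\le9-\frac56\gamma$ by \eqref{eq:M}. The function $(9-\frac56\gamma)/A$ is convex in $\gamma$, with values $6$ at $\gamma=0$ and $\frac{49}{11}$ at $\gamma=1$. So the coefficient of $\alpha$ is at most $3.7-0.8\gamma$. If $p>3$, then $M/0.94\le8.69$ and $\theta/A\le0.2359+0.124\tau$. So the coefficient is at most $2.7+1.6\tau$.
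\end{proof}

\subsection{Proof of Theorem \ref{thm:sym} for $2<p<4$}
\begin{proof}
By Proposition \ref{prop:necessary}, it suffices to derive a contradiction from $I_\gamma\le L\alpha$. Under this assumption, Lemma \ref{lem:omega}(i) gives
\begin{equation}\label{eq:Y}
 I_\gamma\le(2-\gamma)L/\sqrt8.
\end{equation}

\medskip
\noindent\textbf{Step 1: A bound for the first moment.}
We claim that $I_1\le\frac54$ if $p\le3$, and that $I_1\le\frac32$ if $p>3$.

Let $p\le3$. Lemma \ref{lem:virial} with $a=\gamma$, together with $M_-\ge\alpha$ and $2-\gamma\ge\sqrt8\,\alpha$, gives
\begin{equation*}
 I_{2\gamma}\le\frac{L\alpha}{2(2-\gamma)+\alpha}I_\gamma\le\frac L{1+2\sqrt8}I_\gamma\le0.1503\,LI_\gamma.
\end{equation*}
We distinguish three cases and use \eqref{eq:Y} in each.
\begin{itemize}
\item If $\gamma\le\frac14$, then $L\le3.7$ and $I_{1/2}\le I_{2\gamma}\le1.46$. Lemma \ref{lem:virial} with $a=\frac12$ gives $I_1\le\frac12I_{1/2}^2<1.07$.
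\item If $\frac14\le\gamma\le\frac12$, then $L\le3.5$ and $I_1\le I_{2\gamma}\le1.15$.
\item If $\frac12\le\gamma\le1$, then $L\le3.3$ and $I_{2\gamma}\le\frac12I_\gamma$. By H\"older's inequality,
\begin{equation*}
 I_1\le I_\gamma^{2-1/\gamma}I_{2\gamma}^{1/\gamma-1}\le2^{\gamma-1}I_\gamma\le2^{\gamma-1}(2-\gamma)(3.7-0.8\gamma)/\sqrt8.
\end{equation*}
The right-hand side is decreasing in $\gamma$ and equals $1.2375$ at $\gamma=\frac12$.
\end{itemize}

Let $p>3$. H\"older's inequality gives $I_1^{1+\tau}\le M^\tau I_\gamma$, and $M\le\frac{49}6$. By \eqref{eq:Y}, the claim follows from
\begin{equation*}
 \max_{0\le\tau\le1}\frac{(1-\tau)(2.7+1.6\tau)}{\sqrt8}\Big(\frac{49}9\Big)^\tau=1.447\ldots<\frac32.
\end{equation*}

\medskip
\noindent\textbf{Step 2: A lower bound for $I_\gamma$.}
Let $\lambda=\frac12$ if $p\le3$, and $\lambda=\frac35$ if $p>3$. Then $\frac25I_1\le\lambda$ by Step 1, and \eqref{eq:lower} gives
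\begin{equation*}
 I_\gamma=\int_0^1r^{-2}(1-r^p)\,r^{4+p}\,\overline{e^{4u}}(r)\frac{\mathrm dr}r\ge\Theta_*\int_1^\infty X(1-X^{-p})(X/2)^{M_-}e^{-\lambda X}\dd X.
\end{equation*}
The factor $(X/2)^{M_-}$ can be dropped. Indeed, it is at least $1+M_-(1-2/X)$, and
\begin{equation*}
 \int_1^\infty(X-2)(1-X^{-p})e^{-\lambda X}\dd X\ge(1-2^{-p})\int_1^\infty(X-2)e^{-\lambda X}\dd X\ge0.
\end{equation*}
Since
\begin{equation*}
 \int_1^\infty(X-X^{-1})e^{-X/2}\dd X=3.07\ldots,\qquad \int_1^\infty(X-X^{-2})e^{-3X/5}\dd X=2.16\ldots,
\end{equation*}
we conclude that $I_\gamma>3\Theta_*$ if $p\le3$, and that $I_\gamma>2.1\Theta_*$ if $p>3$.

\medskip
\noindent\textbf{Step 3: An upper bound for $I_\gamma$.}
By \eqref{eq:upper}, we have $I_\gamma\le L\alpha\le LF\Theta_*$. If $p\le3$, then $I_2\le I_1\le\frac54$. So $F\le p/3$ and
\begin{equation*}
 LF\le\tfrac13(3.7-0.8\gamma)(2+\gamma)\le2.9.
\end{equation*}
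If $p>3$, then $I_2\le I_\gamma\le(1-\tau)L/\sqrt8<1$. Therefore
\begin{equation*}
 L+2.1\cdot\tfrac74I_2\le(2.7+1.6\tau)(2.3-1.3\tau)<6.3,
\end{equation*}
which gives $LF\le L/(3-\frac74I_2)<2.1$. In both cases we contradict Step 2.
\end{proof}

\section{The radial normal solution}\label{sec:radial}
We now prove the two uniqueness theorems. For the weight $1-|x|^p$, we first determine the behavior at infinity and then study a variational problem in the unit ball. The weight $1+|x|^p$ is treated in the last subsection.

\subsection{Behavior at infinity}
Let $u$ be radial and put $W(t)=V(t)+pt$. By \eqref{eq:radial},
\begin{equation}\label{eq:W}
 \sigma=(e^{-pt}-1)e^W,\qquad W'=4+p-k'*\sigma,\qquad W''=-k''*\sigma.
\end{equation}

\begin{lemma}\label{lem:asymp}
Let $t\to+\infty$. If $m>4+p$, then $W-(4+p-m)t$ converges to a constant, and its first two derivatives decay exponentially. If $m=4+p$, then
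\begin{equation*}
 e^W\sim2t^{-2},\qquad W'\sim-2t^{-1},\qquad W''\sim2t^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $W'\to4+p-m$. If this limit is negative, then $\sigma$ decays exponentially, and the assertion follows from \eqref{eq:W}.

Suppose that $W'\to0$. Then $e^{W(s)-W(t)}\le Ce^{|s-t|}$ for $s,t\ge0$, and $e^{-2t}=o(e^{W(t)})$. Since $\int k''=1$, dominated convergence in \eqref{eq:W} gives $W''=(1+o(1))e^W$. Thus $W'$ is eventually negative, and $e^W\to0$ because it is integrable at infinity. Multiplying by $W'$ and integrating, we get $\frac12W'^2=(1+o(1))e^W$. Hence $(e^{-W/2})'\to1/\sqrt2$, and the lemma follows.
\end{proof}

\subsection{A variational problem in the unit ball}
For radial $u$, formula \eqref{eq:mean} gives $h=\frac\alpha4|x|^2$ in $B_1$. In the variable $t=\log|x|<0$, the external field becomes
\begin{equation*}
 U(t)=-\log(1-e^{pt})-\frac\alpha4e^{2t},\qquad U'(t)=e^{2t}\Big(w_p(e^t)-\frac\alpha2\Big).
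\end{equation*}
Put $\beta=4-M/2$. Suppose that $g>0$ is a function on $(-\infty,0)$, extended by zero, such that
\begin{equation}\label{eq:frozen}
 \log g=4t-U-k*g+\mathrm{const}\quad\hbox{on }(-\infty,0),\qquad \int g\dd t=M.
\end{equation}
The positive part $\sigma_+$ is one such function. With $\psi_0=k'*g$, we have
\begin{equation}\label{eq:gprime}
 -g'=g\,(\psi_0-M/2)+g\,(U'-\beta).
\end{equation}
The mean of $\psi_0$ with respect to $g$ is $M/2$, because $k'(t)+k'(-t)=1$. Since $g$ vanishes at both ends, it follows that
\begin{equation}\label{eq:beta}
 \int g\,(U'-\beta)\dd t=0.
\end{equation}

\begin{lemma}\label{lem:cross}
We have $M<8$. Moreover, for every solution $g$ of \eqref{eq:frozen},
\begin{equation*}
 D(t):=\int_t^0g\,(U'-\beta)\dd s>0,\qquad t<0.
\end{equation*}
\end{lemma}

\begin{proof}
Taking $g=\sigma_+$ in \eqref{eq:beta}, we find $\beta M=P-\frac\alpha2I_2$, where $P=\int|x|^2w_p(|x|)\dd\mu$. If $p\le2$, then $w_p>\alpha$ by Lemma \ref{lem:omega}(ii), so $\beta>0$.

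Let $p>2$ and suppose that $P\le\frac\alpha2I_2$. Since $w_p(r)\ge4r^2$, we have $P\ge4I_2^2/M$. Hence $I_2\le M\alpha/8<0.8$ by Lemma \ref{lem:omega}(i). Lemma \ref{lem:harnack} now gives $\frac\alpha2I_2\le p\Theta_*/12$, while
\begin{equation*}
 P=p\int_0^1r^{4+p}\,\overline{e^{4u}}(r)\frac{\mathrm dr}r\ge p\Theta_*\int_2^\infty e^{-X^2/5}\frac{\mathrm dX}X>0.15\,p\Theta_*.
\end{equation*}
This is a contradiction. Thus $\beta>0$ in all cases, that is, $M<8$.

If $p\le2$, then $\alpha<4$ and
\begin{equation*}
 U''=\frac{p^2}{4\sinh^2(pt/2)}-\alpha e^{2t}\ge\frac1{\sinh^2t}-\alpha e^{2t}>0.
\end{equation*}
If $p>2$, then $e^{-2t}(U'-\beta)$ is strictly increasing, because $\beta>0$. In both cases $U'-\beta$ changes sign once, from negative to positive. By \eqref{eq:beta}, this gives $D>0$.
\end{proof}

Sign conditions on such partial Pohozaev integrals are familiar from Yanagida--Yotsutani \cite{YY}. We use Lemma \ref{lem:cross} to prove the following inequality. Identify $\R^4\cup\{\infty\}$ with $\Sph^4$, and let $\mathcal H$ be the space of radial functions in $H^2(\Sph^4)$ modulo constants. It is a Hilbert space with norm $\norm\phi^2=\int_{\R^4}|\Delta\phi|^2\dd x$. Write $\Lambda_\pm=\int f_\pm\dd x$.

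\begin{proposition}\label{prop:onofri}
For every nonconstant $\phi\in\mathcal H$,
\begin{equation*}
 J(\phi):=\frac12\norm\phi^2+\int f_+\phi\dd x-\frac{\Lambda_+}4\log\Big(\frac1{\Lambda_+}\int f_+e^{4\phi}\dd x\Big)>0.
\end{equation*}
\end{proposition}

\begin{proof}
Beckner's inequality \cite{Bec} states that the mean of $e^{4\phi}$ over $\Sph^4$ is at most $\exp(\norm\phi^2/8\pi^2)$ when $\phi$ has mean zero. The function $f_+$ is bounded with compact support, and $\Lambda_+<16\pi^2$ by Lemma \ref{lem:cross}. Hence $J$ is smooth and coercive on $\mathcal H$. Its gradient is a compact perturbation of the identity. Also $J(0)=0$ and $J'(0)=0$.

We first show that the Hessian of $J$ is positive definite at every critical point $\phi$. Let $\tilde f$ be the multiple of $f_+e^{4\phi}$ with integral $\Lambda_+$. The Euler--Lagrange equation says that $g(t)=e^{4t}\tilde f(e^t)$ solves \eqref{eq:frozen}. The Hessian is
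\begin{equation*}
 \norm\psi^2-4\int\tilde f\,(\psi-\psi_g)^2\dd x,
\end{equation*}
where $\psi_g$ is the mean of $\psi$ with respect to $\tilde f$. Let $\lambda>0$ be the largest eigenvalue of the second term relative to the first. We must show that $\lambda<1$. An eigenfunction $\psi$ is bounded, and in the variable $t$ it satisfies
\begin{equation*}
 \lambda\psi=-k*\big(g(\psi-\psi_g)\big)+\mathrm{const}.
\end{equation*}
Set $N(t)=\int_t^0g(\psi-\psi_g)\dd s$ for $t<0$, and $N(t)=0$ for $t\ge0$. Then $N\not\equiv0$ and $\lambda\psi'=k''*N$. Hoeffding's covariance identity gives $N=\Gamma\psi'$, where $\Gamma$ is the integral operator with the symmetric nonnegative kernel
\begin{equation*}
 \Gamma(t,s)=\frac1M\int_{-\infty}^{\min\{t,s\}}g\ \int_{\max\{t,s\}}^\infty g.
\end{equation*}
Thus $\lambda|N|\le\Gamma(k''*|N|)$. On the other hand, integrating \eqref{eq:gprime} from $t$ to $0$ and using the same identity for $\psi_0$, we get $g=\Gamma(k''*g)+D$. Therefore, with integrals over $(-\infty,0)$,
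\begin{equation*}
 \lambda\int(k''*g)|N|\le\int\Gamma(k''*g)\,(k''*|N|)=\int(g-D)(k''*|N|)<\int(k''*g)|N|.
\end{equation*}
Hence $\lambda<1$.

So every critical point is a nondegenerate local minimum. By coercivity and compactness, each trajectory of the negative gradient flow accumulates at a critical point, and therefore converges to it. The basins of attraction are open and disjoint, and they cover $\mathcal H$. Since $\mathcal H$ is connected, $0$ is the only critical point. It is then the unique minimizer.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}\label{sec:proofuniq}
\begin{proof}
Existence is part of Theorem \ref{thm:HM}. By Theorem \ref{thm:sym}, every normal solution is radial, so \eqref{eq:loglog} follows from Lemma \ref{lem:asymp}.

Let $u_1$ and $u_2$ be normal solutions with the same $\Lambda$. We attach the index $i$ to the quantities defined by $u_i$, and set $\phi=u_2-u_1$. As a function of $t$, $\phi$ is bounded by Lemma \ref{lem:asymp}. Its derivatives $\phi'$ and $\phi''$ belong to $L^2(\R)$, and $\phi',\phi'',\phi'''$ tend to zero at $\pm\infty$. Cutting off at $|t|\sim n$ and letting $n\to\infty$ shows that $\phi\in\mathcal H$. By \eqref{eq:radial}, $\phi''''-4\phi''=\sigma_2-\sigma_1$. Integration by parts gives
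\begin{equation}\label{eq:energy}
 \norm\phi^2=2\pi^2\int_\R(\phi''^2+4\phi'^2)\dd t=\int_{\R^4}(f_2-f_1)\phi\dd x.
\end{equation}

Suppose that $\phi$ is not constant. Note that $f_{1,\pm}e^{4\phi}=f_{2,\pm}$, and put
\begin{equation*}
 d=\Lambda_{2,+}-\Lambda_{1,+}=\Lambda_{2,-}-\Lambda_{1,-}.
\end{equation*}
We apply Proposition \ref{prop:onofri} to $f_{1,+}$ and Jensen's inequality to $f_{1,-}$. This yields
\begin{equation*}
 \frac12\norm\phi^2+\int f_1\phi\dd x>\frac{\Lambda_{1,+}}4\log\Big(1+\frac d{\Lambda_{1,+}}\Big)-\frac{\Lambda_{1,-}}4\log\Big(1+\frac d{\Lambda_{1,-}}\Big)\ge0,
\end{equation*}
because $x\mapsto x\log(1+d/x)$ is nondecreasing and $\Lambda_{1,+}>\Lambda_{1,-}$. Exchanging the two solutions gives $\frac12\norm\phi^2-\int f_2\phi\dd x>0$. The sum of these two inequalities contradicts \eqref{eq:energy}. Hence $\phi$ is constant, and this constant is zero because the total curvatures are equal and positive.
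\end{proof}

\subsection{The positive weight}
\begin{proof}[Proof of Theorem \ref{thm:plus}]
Let $K=1+|x|^p$ and let $u$ be a radial normal solution. Put $p_1=0$, $p_2=p$, $\rho_i=e^{V+p_it}$ and $m_i=\int\rho_i\dd t$. Then $\sigma=\rho_1+\rho_2$, and \eqref{eq:radial} gives
\begin{equation}\label{eq:species}
 (\log\rho_i)'=4+p_i-k'*\sigma.
\end{equation}
Since $(\log\rho_2)'>4+p-m$ and $\rho_2$ is integrable, we have $m>4+p$. So both $\rho_i$ decay exponentially at $\pm\infty$. The identity $\int\sigma'=0$ now reads $4m+pm_2=m^2/2$. Thus $\Lambda$ determines $m_1$ and $m_2$.

Let $X_i:(0,m_i)\to\R$ be the inverse of $t\mapsto\int_{-\infty}^t\rho_i$, and let $H_i=1/X_i'=\rho_i\circ X_i$. By \eqref{eq:species},
\begin{equation}\label{eq:quantile}
 H_i'(a)=4+p_i-\sum_{j=1}^2\int_0^{m_j}k'\big(X_i(a)-X_j(b)\big)\dd b.
\end{equation}
At the endpoints, $H_i$ vanishes linearly and $X_i$ grows logarithmically. Let a tilde refer to a second solution with the same $\Lambda$, and put $Z_i=\tilde X_i-X_i$. We subtract the equations \eqref{eq:quantile}, multiply by $Z_i$, integrate by parts and sum over $i$. Since $k'-\frac12$ is odd, the result is
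\begin{equation*}
 \sum_i\int\frac{(\tilde H_i-H_i)^2}{H_i\tilde H_i}\dd a=-\frac12\sum_{i,j}\iint\Big[k'\big(\tilde X_i(a)-\tilde X_j(b)\big)-k'\big(X_i(a)-X_j(b)\big)\Big]\big(Z_i(a)-Z_j(b)\big)\dd a\dd b.
\end{equation*}
The left-hand side is nonnegative, and $k'$ is strictly increasing. Therefore $Z_1$ and $Z_2$ are equal to the same constant $t_0$, that is, $\tilde\rho_i=\rho_i(\cdot-t_0)$. Since $\tilde\rho_2/\tilde\rho_1=\rho_2/\rho_1=e^{pt}$, we must have $t_0=0$. Existence in the range \eqref{eq:range} is part of Theorem \ref{thm:HM}.
\end{proof}

\section{Nonradial solutions: a gluing construction}\label{sec:nonrad}
It remains to prove Theorem \ref{thm:nonrad}. Solutions with several bubbles were constructed for fourth order Liouville equations on bounded domains in \cite{BDOP,CMM}. Here we apply the implicit function theorem to the curvature density of a single bubble. The Pohozaev identity then removes the Lagrange multiplier.

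\subsection{The limit problem}
Fix $a$ with $4<a<\min\{8,8N-p\}$. Let $\mathcal Y$ be the Banach space of measurable functions $F$ on $\R^4$ which are even in each of $z_2,z_3,z_4$ and satisfy
\begin{equation*}
 \norm F:=\operatorname*{ess\,sup}\,(1+|z|)^a|F(z)|<\infty.
\end{equation*}
Define
\begin{equation*}
 m(F)=\frac1{2\pi^2}\int F\dd z,\qquad \cL F(z)=\frac1{2\pi^2}\int\log\frac1{|z-\zeta|}F(\zeta)\dd\zeta.
\end{equation*}
The function $\cL F$ is locally Lipschitz. Splitting the integral at $|\zeta|=|z|/2$ gives, for $0<\delta<\min\{1,a-4\}$,
\begin{equation}\label{eq:far}
 \big|\cL F(z)+m(F)\log|z|\big|\le C\norm F\,|z|^{-\delta},\qquad |z|\ge1.
\end{equation}
The standard bubble $F_0=96(1+|z|^2)^{-4}$ satisfies $m(F_0)=8$ and $F_0=96e^{\cL F_0}$. Put
\begin{equation*}
 Z_0=\frac{1-|z|^2}{1+|z|^2},\qquad Z_1=\frac{z_1}{1+|z|^2}.
\end{equation*}
Differentiating along dilations and translations gives $\cL(F_0Z_0)=Z_0+1$ and $\cL(F_0Z_1)=Z_1$. Fix $\varphi=z_1\chi(|z|)\in C_c^\infty(\R^4)$ with $\chi\ge0$ and $\chi\not\equiv0$.

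\begin{lemma}\label{lem:linear}
The map $(G,\kappa)\mapsto\big(G-F_0\cL G-\kappa F_0\varphi,\ \int Z_1G\big)$ is an isomorphism of $\mathcal Y\times\R$.
\end{lemma}

\begin{proof}
Since $a<8$, the map $G\mapsto F_0\cL G$ is compact on $\mathcal Y$. So it suffices to prove injectivity. Let $(G,\kappa)$ be in the kernel. Testing with $Z_1$ gives $\kappa\int F_0\varphi Z_1=0$, and so $\kappa=0$. Testing with $Z_0$ then gives $m(G)=0$. By \eqref{eq:far}, $\psi=\cL G$ is bounded and vanishes at infinity. On $\Sph^4$ it is an eigenfunction of the Paneitz operator with eigenvalue $24$. The eigenvalues of this operator are $j(j+1)(j+2)(j+3)$ on spherical harmonics of degree $j$. Hence $\psi$ has degree one. By parity and $\psi(\infty)=0$, it is a multiple of $Z_1$. Since $G=F_0\psi$ and $\int Z_1G=0$, we conclude that $G=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonrad}}
\begin{proof}
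We construct solutions for the weight $K_\theta=1-\theta+\theta|x|^p$, with $\theta$ near $\theta_0=4(N-1)/p\in(0,1)$. A dilation and the addition of a constant will then give the theorem.

\medskip
\noindent\textbf{Step 1: The equations for one bubble.}
Let $O$ be the rotation by $2\pi/N$ in the $(x_1,x_2)$-plane. Put $y_j=O^je_1$ and
\begin{equation*}
 \mathcal S=\{x:|x-e_1|<|x-y_j|\hbox{ for }1\le j\le N-1\}.
\end{equation*}
On $\mathcal S$, the distances $|x-y_j|$ with $1\le j\le N-1$ are comparable to $1+|x|$. Write $x=e_1+\varepsilon z$. For $x\in\mathcal S$, define
\begin{equation*}
 T_\varepsilon F(z)=\sum_{j=1}^{N-1}\frac1{2\pi^2}\int\log\frac{|e_1-y_j|}{|x-O^j(e_1+\varepsilon\zeta)|}F(\zeta)\dd\zeta.
\end{equation*}
By \eqref{eq:far}, uniformly on $\mathcal S$,
\begin{equation}\label{eq:T}
 \Big|T_\varepsilon F(z)-m(F)\sum_{j=1}^{N-1}\log\frac{|e_1-y_j|}{|x-y_j|}\Big|\le C\varepsilon^\delta\norm F.
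\end{equation}
We set $T_0=0$, and we seek $(F,\kappa,\theta)\in\mathcal Y\times\R^2$ such that
\begin{gather}
 F=96\,\mathbf 1_{\mathcal S}(x)K_\theta(x)\exp\big(\cL F+T_\varepsilon F+\kappa\varphi\big),\qquad \int Z_1F\dd z=0,\label{eq:sys1}\\
 \frac12m(F)\big(Nm(F)-8\big)=\frac p{2\pi^2}\int\frac{\theta|x|^p}{K_\theta(x)}F\dd z.\label{eq:sys2}
\end{gather}

\medskip
\noindent\textbf{Step 2: Solvability.}
For $\varepsilon=0$, we have $x=e_1$ and $K_\theta(x)=1$, and $(F_0,0,\theta_0)$ is a solution. At this point the linearized system is invertible. Indeed, \eqref{eq:sys1} does not involve $\theta$ and is covered by Lemma \ref{lem:linear}, while the right-hand side of \eqref{eq:sys2} has $\theta$-derivative $8p\ne0$.

Choose $a'$ with $a<a'<\min\{8,8N-p\}$. Let $0\le\varepsilon\le1$ and let $(F,\kappa,\theta)$ lie in a small neighborhood of $(F_0,0,\theta_0)$. By \eqref{eq:far} and \eqref{eq:T}, the right-hand side of the first equation in \eqref{eq:sys1} is bounded by
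\begin{equation*}
 C(1+\varepsilon|z|)^{p-(N-1)m(F)}(1+|z|)^{-m(F)}\le C(1+|z|)^{-a'}.
\end{equation*}
Each derivative with respect to $(F,\kappa,\theta)$ costs at most a factor $C\log(2+|z|)$. On bounded sets of $z$, all these expressions converge uniformly as $\varepsilon\to0$. Hence the system converges to the one at $\varepsilon=0$ in the $C^1$ norm on this neighborhood. The implicit function theorem gives solutions $(F_\varepsilon,\kappa_\varepsilon,\theta_\varepsilon)\to(F_0,0,\theta_0)$.

\medskip
\noindent\textbf{Step 3: The multiplier vanishes.}
We drop the index $\varepsilon$ and put
\begin{equation*}
 f(x)=\varepsilon^{-4}\sum_{j=0}^{N-1}F\Big(\frac{O^{-j}x-e_1}\varepsilon\Big),\qquad \Phi(x)=\sum_{j=0}^{N-1}\varphi\Big(\frac{O^{-j}x-e_1}\varepsilon\Big).
\end{equation*}
By \eqref{eq:sys1}, we can choose a constant $C_\varepsilon$ such that $u=\frac14\cL f+C_\varepsilon$ satisfies $f=K_\theta e^{\kappa\Phi+4u}$ in $\mathcal S$. By invariance under $O$, this holds almost everywhere in $\R^4$. We have $f=O(|x|^{-a})$ and $\nabla u=O(|x|^{-1})$, so $\int\operatorname{div}(xf)\dd x=0$. Symmetrization gives $4\int f\,x\cdot\nabla u\dd x=-\frac1{4\pi^2}(\int f\dd x)^2$. Therefore
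\begin{equation*}
 \frac12m(F)\big(Nm(F)-8\big)=\frac1{2\pi^2}\int\Big(\frac{p\theta|x|^p}{K_\theta(x)}+\frac\kappa\varepsilon\,x\cdot\nabla\varphi(z)\Big)F\dd z.
\end{equation*}
Comparing with \eqref{eq:sys2}, we get $\kappa\int x\cdot\nabla\varphi\,F\dd z=0$. As $\varepsilon\to0$, this integral tends to
\begin{equation*}
 \int F_0\,\partial_1\varphi\dd z=8\int F_0\varphi Z_1\dd z>0.
\end{equation*}
Hence $\kappa=0$ for small $\varepsilon$, and $u$ is a normal solution for the weight $K_\theta$.

Finally, let $r_0^p=(1-\theta)/\theta$. Then
\begin{equation*}
 u_\varepsilon(x)=u(r_0x)+\log r_0+\frac14\log(1-\theta)
\end{equation*}
is a normal solution for $K=1+|x|^p$. Since $F_\varepsilon\to F_0$ in $L^1(\R^4)$, its total curvature tends to $N\Ls$, and its curvature concentrates at the limits $P_j$ of the points $y_j/r_0$. These satisfy $|P_j|^p=\theta_0/(1-\theta_0)$, as claimed.
\end{proof}

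\end{document}
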